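# Beyond j(κ): extender-based Prikry forcing from an arbitrary embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume GCH, and let j: V → M have critical point κ, with M closed under κ-sequences. Merimovich proved that one can force cf κ = ω and 2^κ = |j(κ)| while preserving all cardinals and adding no bounded subsets of κ. We show that the bound |j(κ)| can be exceeded once j(κ) ≥ κ^{+ω}, except possibly when |j(κ)| is a singular fixed point of the aleph function. The threshold κ^{+ω} is optimal. No strength of j and no measurable cardinals below κ are assumed. The main tool is a rigidity lemma for finite configurations of elementary submodels of arbitrarily many sizes.

## 1. Introduction

Call a cardinal λ **attainable** at κ if some generic extension preserves all cardinals, adds no bounded subsets of κ, and satisfies cf κ = ω and 2^κ = λ.

### Previous results

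Assume GCH, and let j: V → M have critical point κ, with ^κM ⊆ M.

- Gitik and Magidor [1] introduced extender-based Prikry forcing. Merimovich [2] removed their restrictions on the extender. His main theorem says that |j(κ)| is attainable for every such j. The supercompact versions in [2, 3] reach larger values but collapse κ⁺.
- Gitik's short extender forcings start from a singular κ that is a limit of cardinals carrying extenders. If {α < κ : o(α) ≥ α^{+n}} is unbounded for every n, they give every countable successor gap [4]. Longer extenders give wider gaps, and eventually arbitrary ones [5, 6]; see also [7]. If M contains enough of V, these theorems can be applied after Prikry forcing, and they give values above |j(κ)|.

Gitik's theorems do not apply to an arbitrary j. Even when j(κ) is very large, κ may be the least measurable cardinal [9]. Then there are no extenders below κ in any extension with the same V_κ. For an arbitrary embedding, |j(κ)| is the best value I know of in the literature.

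### The new result

**Theorem 1.** Assume GCH. Let j: V → M be elementary, with critical point κ and ^κM ⊆ M. Let ρ be a regular cardinal with κ < ρ ≤ j(κ), and let λ be a cardinal with cf λ > κ. Then λ is attainable at κ in each of the following cases.

- **(a)** j(κ) ≥ κ^{+ω} and λ < ρ^{+ω₁}.
- **(b)** j(κ) ≥ κ^{+κ}, and λ is below the least fixed point of the aleph function strictly above ρ.

For example, suppose |j(κ)| = ρ = κ^{+κ+1}. Merimovich's theorem gives 2^κ = ρ. From the same embedding, Theorem 1 gives ℵ_{ρ+1}, ℵ_{ℵ_ρ+1}, and so on.

**Corollary 2.** Under GCH, suppose j is as above, j(κ) ≥ κ^{+ω}, and |j(κ)| is not a singular fixed point of the aleph function. Then |j(κ)|^{+α+1} is attainable for every α < ω₁.

*Proof.* If |j(κ)| is regular, use (a). Suppose it is singular. The closure of M gives |j(κ)|^κ = |j(κ)|, so cf |j(κ)| > κ, and hence j(κ) ≥ κ^{+κ}. The fixed points below |j(κ)| are bounded in it. Apply (b) with ρ above all of them. ∎

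**The threshold κ^{+ω} is optimal.** Gitik and Mitchell [8] proved the following. If κ is a strong limit of cofinality ω and 2^κ ≥ κ^{+n+1}, where n ≥ 2, then in the core model either o(κ) ≥ κ^{+n+1}, or {α < κ : o(α) ≥ α^{+m}} is unbounded for every m. So if V is the core model and κ is least with o(κ) = κ^{+n}+1, there is a j with |j(κ)| = κ^{+n}, and no larger value is attainable.

I do not know whether the upper bound on λ in (b) can be removed.

### Method and credit

Two ideas come from Gitik's short extender forcings. One is to assign to large elementary submodels ω-sequences of images in a small structure. The other is to identify assignments that have the same types. The final Prikry forcing follows [2, 3].

The new ingredients are Lemma 2.3, which replaces Gitik's morass-like structures, and the use of terms as images, which allows the construction to be iterated.

Throughout, V satisfies GCH and j is as in Theorem 1. "Almost all n" means all but finitely many n. A forcing is ρ-closed if descending sequences of length less than ρ have lower bounds.

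## 2. Histories of elementary submodels

Let 𝔄 = (H(χ), ∈, ⊲, …), where χ is regular and uncountable and ⊲ is a well-ordering. Write Hull(X) for the Skolem hull of X in 𝔄.

A **model** is an N ∈ H(χ) such that N ≺ 𝔄, |N| is regular and uncountable, |N| ⊆ N, and N is closed under sequences of length less than |N|. Let ε_N be the ⊲-least bijection from |N| onto N. Let N⁻ be the cardinal predecessor of |N|, or 0 if there is none.

For finite sequences u, v and a model K, say that **v reflects u into K** if ran v ⊆ K and u, v have the same type over

K ∩ Hull(ran u ∪ K⁻).

A **size list** is a sequence σ₀ < … < σ_r of regular uncountable cardinals such that σ₁, …, σ_r are successor cardinals and every σ_ℓ belongs to Hull(σ₀).

A **history** is a finite sequence of instructions Top(ℓ), with ℓ ≤ r, and Ref(i). Its **realizations**, for a given size list, are finite sequences of models defined recursively.

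- The empty sequence realizes the empty history.
- u⌢⟨N⟩ realizes h⌢Top(ℓ) if u realizes h and N is a model of size σ_ℓ with ran u ⊆ N.
- u⌢v realizes h⌢Ref(i) if u and v both realize h and v reflects u into u(i).

The length of a realization depends only on the history. Its indices are the **places** of the history. In the last clause, i must be a place of h.

Each place i has a **level** ℓ, determined by the history, such that |u(i)| = σ_ℓ. The level of the instruction Ref(i) is the level of i.

**Lemma 2.1.** The property "u realizes h" is expressed by a set of first-order formulas in u with parameters σ₀, …, σ_r.

*Proof.* Elementarity of an entry is expressed by the Tarski–Vaught scheme. The equality of types in a reflection is expressed by the formulas

∀η̄ ∈ K⁻ [ F(u,η̄) ∈ K → (φ(u, F(u,η̄)) ↔ φ(v, F(u,η̄))) ],

for all Skolem terms F and formulas φ. The other requirements are first-order. ∎

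Suppose h = g⌢g₁. A realization of h contains certain intervals realizing g, its **g-blocks**. If g₁ is empty, the realization is its own only block. The blocks of u⌢⟨N⟩ are those of u, and the blocks of u⌢v are those of u together with those of v. The positions of the blocks depend only on g and h.

Let ι be a level-preserving map from the places of g to the places of another history g⁺. Define h⁺ = g⁺⌢g₁⁺ and extend ι, one instruction at a time:

- Keep Top(ℓ), and send the new place to the new place.
- Replace Ref(i) by Ref(ι(i)), and let ι act separately on the two halves.

The levels of the instructions in g₁ do not change.

**Lemma 2.2 (substitution).** Let u realize h. Let F be a definable function such that, for every g-block z of u, F(z) realizes g⁺ and F(z)(ι(i)) = z(i) for all i. Assume one of the following:

1. F is definable without parameters.
2. F is definable from an ordinal ξ < σ₀, and g₁ contains no Ref of level 0.

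Then the sequence u⁺ obtained by replacing each block z by F(z) realizes h⁺, and u⁺(ι(i)) = u(i) for all i.

*Proof.* Use induction on the length of g₁. The operation u ↦ u⁺ is definable from the parameter of F, if there is one, and that parameter lies in every model under consideration.

At a Top step, ran u ⊆ N implies ran u⁺ ⊆ N.

At a Ref step, let v reflect u into K, and put B = K ∩ Hull(ran u ∪ K⁻). As before, ran v⁺ ⊆ K. In case 2 we have ξ < σ₀ ≤ K⁻, so ξ ∈ B. In both cases, therefore, u⁺ and v⁺ have the same type over B, and Hull(ran u⁺ ∪ K⁻) = Hull(ran u ∪ K⁻). Thus v⁺ reflects u⁺ into K. ∎

**Lemma 2.3 (rigidity).** Let i and i′ be places of the top level r in a history h. Then one of the relations

u(i) ∈ u(i′), u(i) = u(i′), u(i′) ∈ u(i)

holds for every realization u of h. Which one holds is independent of u, of the size list, and of the structure 𝔄.

*Proof.* Say that h *reduces* to h′ if there is a level-preserving map ι on places with the following property. In every structure and for every size list, each realization u of h yields a realization u′ of h′ with u′ ∘ ι = u.

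We first show that if h has a Ref of level 0, then h reduces to a history with one fewer such instruction. Write

h = g⌢Ref(i₀)⌢g₁,

where Ref(i₀) is the first Ref of level 0. Trace the place i₀ back to the Top instruction from which it originates. This gives a decomposition

g = g′⌢Top(0)⌢g″

in which i₀ is the last place of one of the (g′⌢Top(0))-blocks. Let I be the set of the other places of that block.

Let u⌢v realize g⌢Ref(i₀), and put Z = u(i₀). The entries of u↾I lie in Z ∩ Hull(ran u), so v↾I = u↾I. Also v ∈ Z, so v = ε_Z(ξ) for a unique ξ < σ₀. Thus the distinguished block has the following property of a block y⌢⟨Z′⟩:

(∗) ε_{Z′}(ξ) realizes g, and its entries in the places I form the sequence y.

Every Ref in g″ has positive level, so it preserves types over the ordinals below σ₀. Hence all the (g′⌢Top(0))-blocks of u have the same type over those ordinals. The size list lies in Hull(σ₀), so by Lemma 2.1 every block satisfies (∗).

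Define

F(y⌢⟨Z′⟩) = ε_{Z′}(ξ)⌢⟨Z′⟩.

For each block, this realizes g⌢Top(0) and contains the entries of the block in fixed places. Apply Lemma 2.2(2) along g″. We obtain a realization u⁺ of

g⁺ = g⌢Top(0)⌢(g″)⁺.

This history has no Ref of level 0. The sequence u⁺ contains the entries of u in fixed places. It also contains those of v in fixed places, because the distinguished block was replaced by v⌢⟨Z⟩.

Since ξ is definable from u⌢v, the map u⌢v ↦ u⁺ is definable without parameters. Lemma 2.2(1), applied along g₁, now gives the required reduction of h. The new history and the map on places depend only on h.

By repeating this, we may assume that h has no Ref of level 0. We finish by induction on r.

If r = 0, the history consists of Top instructions, and u(i) ∈ u(i′) holds exactly when i < i′.

If r > 0, delete all instructions Top(0) and all entries of level 0. Deleting corresponding entries from u and v preserves reflection into a remaining model. So we obtain a realization of a fixed history for the size list σ₁ < … < σ_r. The induction hypothesis applies to it. ∎

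## 3. Target structures and terms

Put θ = κ^{+ω} in case (a) and θ = κ^{+κ} in case (b). Then θ ≤ j(κ). Let

C = {(x, A) : for some β < κ, x ∈ ^βθ, A ⊆ ^βκ and x ∈ j(A)}.

Let 𝔄₀ be (H(θ⁺), ∈, ⊲, C), with a constant for each element of H(κ⁺). Obtain 𝔄_{m+1} from 𝔄_m by adding the satisfaction relation of 𝔄_m and constants for all elements of H(κ^{+m+2}). By GCH, the language of 𝔄_m has size κ^{+m+1}, and every set of its formulas is named by a constant of 𝔄_{m+1}.

A **target model** is a model for 𝔄₀, in the sense of Section 2, whose size is a successor cardinal below θ. It is an **m-model** if it is also elementary in 𝔄_m.

The **height** of a target model N is the ordinal ht(N) = N ∩ |N|⁺ < θ. If N ∈ N′ and |N| = |N′|, then ht(N) < ht(N′). Every cardinal below θ is definable in 𝔄₀.

An **m-map** is a partial injection π of H(θ⁺), of size less than κ, such that x and π ∘ x have the same 𝔄_m-type. Here x enumerates dom π in length less than κ and is treated as a single element of the structure.

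Since all elements of H(κ) are named, the same then holds for every sequence x from dom π of length less than κ. So m-maps are closed under restriction, inversion and composition. They send m-models to m-models of the same size. By Lemma 2.1, they preserve realizations of histories in 𝔄₀.

**Lemma 3.1.** Let X ⊆ H(θ⁺) have size less than κ.

1. For each successor cardinal σ with κ^{+m+1} ≤ σ < θ, some m-model of size σ includes X.
2. Every (m+1)-map extends to an m-map whose domain includes X.
3. If K is an (m+1)-model, there is an m-map π with domain X such that π ∘ u reflects u into K, in 𝔄₀, for every finite sequence u from X.

*Proof.* Part 1 follows from σ^{<σ} = σ.

For part 2, let π be the given map. Let x enumerate dom π and let y enumerate X ∖ dom π. The 𝔄_m-type Σ of x⌢y is named in 𝔄_{m+1}. So the statement "there is y′ such that x⌢y′ has 𝔄_m-type Σ" transfers from x to π ∘ x. A witness gives the extension.

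For part 3, note that K⁻ ≥ κ^{+m+1}. Let x enumerate X, and let B = K ∩ Hull({x} ∪ K⁻), with the hull computed in 𝔄₀. The 𝔄_m-type of x over B is a subset of K of size at most K⁻, so it belongs to K. Since K ≺ 𝔄_{m+1}, some x′ ∈ K realizes this type. Put π(x(ξ)) = x′(ξ). ∎

### Terms

Fix a large regular Θ and a structure

𝔅 = (H(Θ), ∈, <*, κ, ⟨𝔄_m : m < ω⟩)

in a countable language, where <* is a well-ordering. Choose elementary submodels Y_η ≺ 𝔅 of size less than κ, for η < κ, such that Y_η ∪ {Y_η} ⊆ Y_{η′} whenever η < η′. The ordinals sup(Y_η ∩ κ) are infinite, below κ, and strictly increasing.

A **term** is a Skolem term of 𝔅 in variables y_ξ indexed by ordinals. An increasing partial function ν from ordinals to κ assigns Y_{ν(ξ)} to y_ξ. Write t[ν] for the resulting value of t.

For 0 < b < ω, call ν **b-sparse** if ν(ξ) ≥ b and ν(ξ) + b ≤ ν(ξ′) for all ξ < ξ′ in its domain. A statement about finitely many terms holds **identically** if, for some b, it holds under all b-sparse assignments to their variables.

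Given finite sets a ⊆ a′ and a number b, every sufficiently sparse assignment on a extends to a b-sparse assignment on a′. So dummy variables do not affect this notion. In particular, a consequence of finitely many statements that hold identically also holds identically. Such a statement is true under every assignment whose values are nonzero limit ordinals.

Let X_γ be the term y_γ ∩ H(θ⁺). Its values have size less than κ. If all variables of t have index below γ, and identically t ∈ H(θ⁺), then identically t ∈ X_γ.

We apply Lemma 3.1 to terms by taking <*-least witnesses. This produces terms with no additional variables.

## 4. The preparation

In this section ρ is any regular cardinal above κ; it need not be at most j(κ). Fix δ < ρ, with δ < ω₁ in case (a). Put

τ = ρ^{+δ+1}, μ = τ⁺, S = {σ ∈ [ρ, τ] : σ is regular}.

Then |S| < ρ, and all members of S other than ρ are successor cardinals.

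The **source structure** is (H(μ), ∈, ⊲, ρ). A **source model** is a model for this structure whose size is in S. Every member of S is definable there from an ordinal below ρ. Hence every increasing finite sequence from S is a size list.

We define increasing sets S_n with union S and τ ∈ S₀, and terms c_n(σ) for σ ∈ S_n.

- In case (a), S is countable. Take each S_n finite, and let c_n(σ) = κ^{+(n+|S_n∩σ|+1)}.
- In case (b), let S_n = S and c_n(ρ^{+β}) = κ^{+(sup(y_β∩κ)+1)}.

In both cases, c_n(σ) is identically a successor cardinal in [κ^{+n+1}, θ). If σ < σ′ are in S_n, then identically c_n(σ) < c_n(σ′).

### Conditions

An **item** i consists of:

- a source model N_i, called its source;
- a finite set a_i ⊆ ρ, called its support;
- a number n_i with |N_i| ∈ S_{n_i};
- terms t_{i,n}, for n ≥ n_i, whose variables are indexed in a_i.

We require that t_{i,n} is identically a target model of size c_n(|N_i|). We also require that for each m, for almost all n, it is identically an m-model.

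The item is **active at n** if n ≥ n_i. It is a **point** if |N_i| = τ. There are only ρ possibilities for the data of an item other than its source.

For a set p of items, let

p[n] = {(N_i, t_{i,n}) : i ∈ p is active at n},

where identically equal terms are identified.

A finite sequence of pairs (source model, term) is **n-matched** if there are a history h and a list σ₀ < … < σ_r = τ from S_n such that:

- the first coordinates realize h in the source structure, for this list;
- the second coordinates identically realize h in 𝔄₀, for the list c_n(σ₀), …, c_n(σ_r).

Lemma 2.3 immediately gives the following.

**Lemma 4.1.** Suppose (N,t) and (N′,t′) occur in an n-matched sequence and |N| = |N′| = τ. Then one of ∈, =, ∋ holds between N and N′, and the same relation holds identically between t and t′. ∎

A **condition** is a set p of fewer than ρ items such that:

- **(C1)** Distinct points of p have distinct sources.
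- **(C2)** For every n, each finite subset of p[n] is contained in the range of an n-matched sequence from p[n].

Let P be the set of conditions, with q stronger than p when q ⊇ p. Taking unions shows that P is ρ-closed. By GCH, |P| ≤ μ.

**Lemma 4.2.** If p ∈ P and K is a source model containing all sources of p as elements, then some extension of p has an item with source K.

*Proof.* Choose γ < ρ above all supports in p. For each n with |K| ∈ S_n, let t_n be the term for the least n-model of size c_n(|K|) that includes X_γ. These terms together use at most two variables, so with K they form an item. Add it to p. Clause (C1) is clear. For (C2), add |K| to the size list if necessary, and append a Top instruction. ∎

### A coarser order

A **morphism** φ: p → q is a map on items that preserves sources, and for which there is a finite w ⊆ ρ satisfying the following.

- **(M1)** a_i ∪ w = a_{φ(i)} ∪ w for all i ∈ p.
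- **(M2)** For each m, the following holds for almost all n. For all i ∈ p, i is active at n exactly when φ(i) is. Moreover, there is a term π_n with variables indexed in w, which is identically an m-map, such that π_n(t_{i,n}) = t_{φ(i),n} holds identically for each active i.

Write q ≼ p if there is a morphism p → q. Morphisms compose. Inclusions are morphisms, as witnessed by the identity on X_γ for large γ < ρ. So Q = (P, ≼) is a preorder, and q ⊇ p implies q ≼ p.

**Lemma 4.3.** If q ≼ p, there is a condition p⁺ ⊇ p with p⁺ ≼ q.

*Proof.* Let φ: p → q be a morphism, with finite set w. Choose n* and numbers m_n → ∞ such that, for n ≥ n*, (M2) holds with an (m_n+1)-map π_n. Choose γ < ρ above w and all supports in q. By Lemma 3.1(2), let ψ_n be a term for an m_n-map that extends π_n⁻¹ and whose domain includes X_γ. Its variables are indexed in w′ = w ∪ {γ}.

For i ∈ φ[p], let φ′(i) be a preimage of i. For every other i ∈ q, let φ′(i) be the item with source N_i, support a_i ∪ w′, and terms

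ψ_n(t_{i,n}) for n ≥ max(n_i, n*).

This is an item because m_n → ∞. Put p⁺ = p ∪ φ′[q].

For n < n* we have p⁺[n] = p[n]. For n ≥ n*, the set p⁺[n] is obtained from q[n] by applying ψ_n to the second coordinates. Since 0-maps preserve realizations, (C2) holds.

By (C1) for q, the points of q ∖ φ[p] have distinct sources, and none of these is the source of a point of p. So (C1) holds. Finally, w′ and the ψ_n witness that φ′ is a morphism. ∎

Thus the identity is a projection from P to Q. If G is P-generic, then

H = {p : q ≼ p for some q ∈ G}

is Q-generic.

### Preservation of cofinalities

**Lemma 4.4.** Let V′ be V, or a generic extension of V with no new sequences of ordinals of length less than μ. Then Q preserves all cofinalities over V′.

*Proof.* Work in V′. The poset P is still ρ-closed, so Q adds no sequences of ordinals of length less than ρ. Since |Q| ≤ μ, regular cardinals above μ stay regular. It therefore suffices to prove the following for each σ ∈ S: the range of every function σ → Ord in the extension is covered by a set in V′ of size σ.

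Let p be a condition and ż a name for such a function. Choose an elementary submodel 𝒩 of a sufficiently large H(χ), of size σ, with σ ⊆ 𝒩, closed under sequences of length less than σ. Require it to contain p, ż, Q, and the other objects defined above.

Then K = 𝒩 ∩ H(μ) is a source model containing the sources of p. Let p^K be given by Lemma 4.2. We show that p^K forces ran ż ⊆ 𝒩.

Suppose q ≼ p^K decides ż(ζ), where ζ < σ. Some item i* ∈ q has source K.

*Reflection in the source.* Let

B = K ∩ Hull({N_i : i ∈ q} ∪ K⁻ ∪ S).

Then |B| < σ and S ⊆ B. Enumerate q in length less than ρ. The type over B of ⟨N_i : i ∈ q⟩, with one variable for each i, belongs to 𝒩. So does the sequence of the remaining data of the items.

By elementarity, there is a condition q′ = {i′ : i ∈ q} in 𝒩 such that:

- q′ decides ż(ζ);
- i′ has the same support and terms as i;
- ⟨N_{i′} : i ∈ q⟩ has the same type over B as ⟨N_i : i ∈ q⟩.

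All N_{i′} belong to K, and the value decided by q′ belongs to 𝒩. It remains to show that q and q′ are compatible in Q.

*Reflection in the target.* Choose n* ≥ n_{i*} and m_n → ∞ such that t_{i*,n} is identically an (m_n+1)-model for n ≥ n*. Choose γ < ρ above all supports in q. Let π_n be the term for the m_n-map given by Lemma 3.1(3), applied to X_γ and t_{i*,n}. Its variables are indexed in w = a_{i*} ∪ {γ}.

Fix n ≥ n*. Take an n-matched sequence of pairs (N_i, t_{i,n}) from q[n] that includes the pair of i*. Follow it by the corresponding sequence of pairs (N_{i′}, π_n(t_{i,n})). Then

(†) the doubled sequence is n-matched.

Indeed, on both sides the second half realizes the same history as the first, and reflects the first half into the entry belonging to i*.

If i is a point with N_i ∈ K, then N_i ∈ B, so N_{i′} = N_i. By (C2), (†) and Lemma 4.1, for such i we have

(‡) π_n(t_{i,n}) = t_{i,n} identically, whenever n ≥ max(n_i, n*).

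*Amalgamation.* If i is a point with N_i ∈ K, put î = i. For every other i ∈ q, let î be the item with source N_{i′}, support a_i ∪ w, and terms π_n(t_{i,n}) for n ≥ max(n_i, n*). Let

q⁺ = q ∪ {î : i ∈ q}.

For n < n* we have q⁺[n] = q[n]. For n ≥ n*, (‡) shows that q⁺[n] consists of q[n] and the pairs (N_{i′}, π_n(t_{i,n})) for active i. So (†) gives (C2).

For (C1), distinct new points have distinct sources. Suppose a new point î had source N_{i′} = N_l with l ∈ q. Then N_l ∈ K, so N_l ∈ B, and equality of types gives N_i = N_l ∈ K. But then î is not new. So q⁺ is a condition.

Finally, q⁺ ⊇ q, and i′ ↦ î is a morphism q′ → q⁺, witnessed by w and the π_n. ∎

Let G and H be as above. The sources of the points occurring in G are the same as those occurring in H. By Lemma 4.1 they are well-ordered by ∈, and each has at most τ predecessors. By Lemma 4.2 and density, their union is H(μ)^V. Since μ remains a cardinal in V[H], their order type is μ. Thus their increasing enumeration

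⟨N^α : α < μ⟩

belongs to V[H].

## 5. Measures

Now let ρ and λ be as in Theorem 1. We choose cardinals

ρ = ρ₀ < ρ₁ < … < ρ_{k*}, with λ ≤ ρ_{k*} and ρ_{k+1} = ρ_k^{+δ_k+2},

where each pair (ρ_k, δ_k) is allowed in Section 4.

In case (a), one step with a countable δ₀ suffices. In case (b), take δ₀ = 0 and δ_k = ρ_{k−1} for k ≥ 1. Then ρ_{k+1} ≥ ℵ_{ρ_{k−1}}. The supremum of the infinite sequence is therefore a fixed point of the aleph function above ρ, so some term is at least λ.

Let P_k and Q_k be the forcings of Section 4 for (ρ_k, δ_k), all defined in V. Let ∏_{k<k*} G_k be generic for ∏_{k<k*} P_k, and let H_k be the induced Q_k-generic filters. Put

W = V[⟨G_k : k < k*⟩], V₁ = V[⟨H_k : k < k*⟩].

The product of the P_k is ρ-closed, so **W has no new κ-sequences of elements of V**.

Also, **V₁ has the same cofinalities as V**. To see this, add the H_k in decreasing order of k. Just before H_k is added, the model lies inside a ρ_{k+1}-closed extension of V, so Lemma 4.4 applies.

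The model W may collapse cardinals. It serves only as an auxiliary model.

For a set d of at most κ ordinals, let Ob(d) be the set of strictly increasing partial functions from d to κ of size less than κ. Then |Ob(d)| ≤ κ. The sets d, the sets Ob(d), and their subsets are the same in V, V₁ and W.

For an increasing partial function x from d to j(κ), define

E_d(x) = {A ⊆ Ob(d) : {(j(α), x(α)) : α ∈ dom x} ∈ j(A)}.

Since ^κM ⊆ M, this is a κ-complete ultrafilter. For d′ ⊆ d, restriction projects it to E_{d′}(x↾d′). For each α ∈ dom x, it concentrates on functions defined at α.

**Definition.** A **good system on Λ** is a family ⟨U^n_d : n < ω, d ∈ [Λ]^{≤κ}⟩ in W, where U^n_d is a κ-complete ultrafilter on Ob(d), such that:

- **(G1)** If d′ ⊆ d, restriction projects U^n_d to U^n_{d′}.
- **(G2)** For each α < Λ, for almost all n, U^n_{{α}} concentrates on functions defined at α.
- **(G3)** There is a family ⟨Ũ^n_d⟩ in V₁ of κ-complete ultrafilters on the same sets such that, for each d, Ũ^n_d = U^n_d for almost all n.

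**Lemma 5.1.** There is a good system on λ.

*Proof.* Since ρ₀ ≤ j(κ), the ultrafilters U^n_d = E_d(id↾d) form a good system on ρ₀. Good systems restrict to smaller ordinals. So it suffices to pass from a good system U on ρ_k to a good system U′ on ρ_{k+1}.

Let ⟨N^α : α < ρ_{k+1}⟩ ∈ V₁ enumerate the sources of the points of H_k, as at the end of Section 4. Fix d ∈ [ρ_{k+1}]^{≤κ}. Say that p ∈ P_k *covers* d if for each α ∈ d it has a point i_α with source N^α. By the closure of P_k and genericity, some member of G_k covers d.

Let p cover d, and let e ∈ [ρ_k]^{≤κ} include the supports of all the i_α. For ν ∈ Ob(e), put ν*(ξ) = ω·(1+ν(ξ)). Define

x^{p,n}_ν(α) = ht(t_{i_α,n}[ν*])

for those α ∈ d such that i_α is active at n and a_{i_α} ⊆ dom ν.

The values of ν* are nonzero limit ordinals. So (C2) and Lemma 4.1 show that x^{p,n}_ν is strictly increasing. Its values are below θ ≤ j(κ). They all belong to Y_η for any η above ran ν*, so its domain has size less than κ.

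Taking p ∈ G_k, define

A ∈ U′^n_d ⟺ {ν ∈ Ob(e) : A ∈ E_d(x^{p,n}_ν)} ∈ U^n_e.  (5.1)

This is a κ-complete ultrafilter. By (C1) it does not depend on p ∈ G_k, and by (G1) for U it does not depend on e. Clause (G1) for U′ follows from the projection property of E_d.

For (G2), fix α. For almost all n, the item i_α is active at n, and its finite support is contained in dom ν for U^n_e-almost every ν. For these n, U′^n_d concentrates on functions defined at α.

For (G3), work in V₁. For each d, choose p ∈ H_k covering d and a suitable e. Define Ũ′^n_d by (5.1), using this p and Ũ^n_e.

To compare the two ultrafilters, take q ∈ G_k and a morphism p → q, with witnesses w and π_n. For almost all n, the following hold:

- Ũ^n_e = U^n_e;
- U^n_{e∪w}-almost every ν satisfies w ⊆ dom ν;
- (M2) holds at n with m = 0.

Fix such n and ν. By (M1) and (M2), the functions x = x^{p,n}_ν and x′ = x^{q,n}_ν have the same domain. Enumerate it as ⟨α_ξ : ξ < β⟩, with β < κ.

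The 0-map π_n[ν*] sends the models defining x to those defining x′. Since C is a predicate of 𝔄₀, the sequences ⟨x(α_ξ) : ξ < β⟩ and ⟨x′(α_ξ) : ξ < β⟩ belong to the same sets j(A′), for A′ ⊆ ^βκ. Given A ⊆ Ob(d), apply this to

A′ = {z ∈ ^βκ : {(α_ξ, z(ξ)) : ξ < β} ∈ A}.

It follows that E_d(x) = E_d(x′). Computing both ultrafilters over e ∪ w, we conclude that Ũ′^n_d = U′^n_d for almost all n. ∎

## 6. The Prikry forcing

Fix a good system U on λ, with Ũ ∈ V₁ as in (G3).

Consider triples p = (ℓ, f, T) such that:

- ℓ < ω;
- f: d → (ω×κ)^{<ω} for some d ∈ [λ]^{≤κ};
- T is a nonempty subtree of Ob(d)^{<ω}.

Call (ℓ, f) the **stem** of p.

For s ∈ Ob(d)^{<ω}, obtain f^{ℓ,s} from f by appending to each f(α), in order, the pairs (ℓ+i, s(i)(α)) for those i < |s| with α ∈ dom s(i). For s ∈ T, put

p_s = (ℓ+|s|, f^{ℓ,s}, {s′ : s⌢s′ ∈ T}).

Write (ℓ′, f′, T′) ≤* (ℓ, f, T) if ℓ′ = ℓ, f′ ⊇ f, and the coordinatewise restriction to d of every member of T′ belongs to T. Write q ≤ p if q ≤* p_s for some s ∈ T. This relation is transitive. The triples and both relations belong to V.

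Let R ∈ W be the set of triples such that

{ν : s⌢⟨ν⟩ ∈ T} ∈ U^{ℓ+|s|}_d for all s ∈ T.

Define R̃ ∈ V₁ in the same way, using Ũ. If p belongs to either forcing, then by (G3), p_s belongs to both for every sufficiently long s ∈ T. Hence

**R ∩ R̃ is dense in both R and R̃.**

By (G1), the tree of a condition in R can be pulled back to any larger domain. Intersecting such pullbacks shows two things:

- Conditions of R with the same ℓ and compatible functions f have a common ≤*-extension.
- (R, ≤*) is κ-closed.

### Properties of R over W

**Lemma 6.1.** Work in W. Let p = (ℓ, f, T) ∈ R, and let ż_ξ, for ξ < κ, be names for ordinals. There is f* ⊇ f with the following property, for all ξ < κ and all s ∈ Ob(dom f*)^{<ω}.

If for some g ⊇ f* a condition with stem (ℓ+|s|, g^{ℓ,s}) decides ż_ξ, then a condition with stem (ℓ+|s|, (f*)^{ℓ,s}) decides ż_ξ.

*Proof.* The functions f, ordered by extension, form a κ⁺-closed poset. Given ξ and s, let D_{ξ,s} be the set of g such that s ∈ Ob(dom g)^{<ω} and some condition with stem (ℓ+|s|, g^{ℓ,s}) decides ż_ξ. Pulling back trees shows that D_{ξ,s} is closed under extension.

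Build a continuous increasing chain ⟨f_η : η ≤ κ⟩ starting with f. Choose f_{η+1} so that, for every ξ < κ and s ∈ Ob(dom f_η)^{<ω}, it either lies in D_{ξ,s} or has no extension in D_{ξ,s}. There are only κ requirements at each step, so this is possible.

Every s over dom f_κ is already over dom f_η for some η < κ. So f* = f_κ works. ∎

**Lemma 6.2.** Forcing with R over W adds no bounded subsets of κ. Every set of at most κ ordinals in the extension is covered by a set in V of size at most κ.

*Proof.* Take p, the names ż_ξ, and f* as in Lemma 6.1. Let p* = (ℓ, f*, T*), where T* is the pullback of T.

Suppose q ≤* (p*)_s decides ż_ξ. The function of q has the form g^{ℓ,s} with g ⊇ f*: let g agree with that function outside dom f*. So some condition with stem (ℓ+|s|, (f*)^{ℓ,s}) decides ż_ξ.

All conditions with this stem are compatible with each other and with q. Thus the value decided by q depends only on (ξ, s). There are only κ such pairs. This proves covering by a set in W of size at most κ, and any such set of ordinals belongs to V.

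Next we prove the Prikry property. Let ż₀ name the truth value of a given statement. Call s *decisive* if some condition with stem (ℓ+|s|, (f*)^{ℓ,s}) decides ż₀.

Suppose s⌢⟨ν⟩ is decisive for U^{ℓ+|s|}_{dom f*}-almost every ν. Then the decision is the same on a measure-one set of ν. Joining the corresponding trees above a common root shows that s is decisive.

Consequently, if the empty sequence were not decisive, we could shrink T* to get a condition whose tree has no decisive node. Some extension of that condition decides ż₀. By the second paragraph of the proof, the tree then has a decisive node, a contradiction.

So the empty sequence is decisive, and intersecting trees gives a ≤*-extension of p deciding the statement. Since ≤* is κ-closed, no bounded subsets of κ are added. ∎

### The chain condition over V₁

**Lemma 6.3.** In V₁, the forcing R̃ is κ⁺⁺-c.c.

*Proof.* In V₁ we have (κ⁺)^κ = κ⁺. Given κ⁺⁺ conditions, apply the Δ-system lemma to their domains and count isomorphism types. We find two of them, p = (ℓ, f, T) and p′ = (ℓ, f′, T′), with domains d and d′, and an order isomorphism d → d′ that fixes d ∩ d′ pointwise and carries p to p′.

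Choose m ≥ ℓ such that Ũ^n and U^n agree at d, d′ and d ∪ d′ for all n ≥ m. Take s ∈ T of length m − ℓ, and let s′ ∈ T′ be its copy. The functions of p_s and p′_{s′} agree on d ∩ d′.

Take the union of these functions, and intersect the pullbacks of the two trees to d ∪ d′. By (G1) and the choice of m, this gives a condition of R̃ below both p and p′. ∎

### Proof of Theorem 1

Let Γ be R-generic over W. Through the common dense subset, it induces an R̃-generic filter Γ̃ over W, and hence over V₁. Put

V₂ = V₁[Γ̃] ⊆ W[Γ].

This is a generic extension of V. We check that it has the required properties.

**Cardinals and bounded subsets.** By Lemma 6.2, W[Γ] has no new bounded subsets of κ, and (κ⁺)^V remains regular there. The same is therefore true of V₂. So all cardinals up to and including κ⁺ are preserved. The larger cardinals are preserved in V₁ by Section 5, and then in V₂ by Lemma 6.3.

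**The lower bound.** For α < λ, let

z_α = ⋃{f(α) : (ℓ, f, T) ∈ Γ̃ and α ∈ dom f}.

By density and (G2), z_α ∈ (ω×κ)^ω.

Let α < β < λ, and let p ∈ R have both in its domain. By (G1) and (G2), there is an infinite branch through the tree of p, almost all of whose entries are defined at both α and β.

The two infinite sequences that this branch produces at α and β are different. Otherwise, at a sufficiently late position they would have a common entry (n, η), appended to both at stage n. The entry ν of the branch at that stage would satisfy ν(α) = η = ν(β). This is impossible, since ν is strictly increasing.

So some p_s forces z_α ≠ z_β. Hence the z_α are distinct, and κ^ω ≥ λ in V₂.

**The cofinality of κ.** There are only κ bounded ω-sequences in κ in V₂, because no bounded subsets were added. Since λ > κ, some ω-sequence is unbounded. Thus cf κ = ω.

**The upper bound.** By GCH in V and cf λ > κ, we have |R̃| ≤ λ = λ^κ in V₁.

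Let A ⊆ κ belong to V₂, with name Ȧ ∈ V₁. For each ξ < κ, choose a condition in Γ̃ deciding whether ξ ∈ Ȧ. By Lemma 6.2, these conditions lie in a set Z ⊆ R̃ that belongs to V₁ and has size at most κ there. Then A is the value of the name

{(ξ̌, q) : ξ < κ, q ∈ Z, q ⊩ ξ ∈ Ȧ}.

There are at most λ^κ = λ names of this form in V₁. Hence 2^κ = λ in V₂. ∎
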